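\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Sharp \v{S}id\'ak inequality for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L_p$-Brunn-Minkowski inequality is now known down to $p=0$. From this endpoint we derive \v{S}id\'ak's inequality for every log-concave random vector $X$. If $X$ is symmetric, then
$$\PP(|X_i|\le e\,t_i\ \text{for all}\ i)\ge\prod_i\PP(|X_i|\le t_i),$$
and the constant $e$ is optimal. More precisely, the $i$-th interval need only be dilated by $\|f_i\|_\infty e^{H(f_i)}$, where $f_i$ is the density of $X_i$ and $H$ is the entropy. This factor is asymptotically optimal for every log-concave marginal. Stated for concentration functions, the inequality needs no symmetry.
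\end{abstract}

\maketitle

\baselineskip16pt
\parskip3pt

\section{Introduction}

A classical inequality of \v{S}id\'ak \cite{Si} and Khatri \cite{Kh} says that a centered Gaussian vector $X=(X_1,\dots,X_m)$, whatever its covariance, satisfies
\begin{equation}\label{sidak}
\PP(|X_1|\le t_1,\dots,|X_m|\le t_m)\ge\prod_{i=1}^m\PP(|X_i|\le t_i).
\end{equation}
It is a basic tool for lower bounds on volumes of polytopes and on small ball probabilities. Szarek and Werner \cite{SW} gave a version for non-symmetric slabs. For two arbitrary symmetric convex sets, Schechtman, Schlumprecht and Zinn \cite{SSZ} proved the analogue of \eqref{sidak} up to a dilation by $\sqrt2$, and Royen \cite{Ro} removed the dilation.

All these results concern Gaussian measures. For the uniform measure on a convex body, \eqref{sidak} is false in general. Its failure for infinitely thin coordinate slabs is measured by Meyer's inequality \cite{Me},
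\begin{equation}\label{meyer}
V(B)^{n-1}\ge\frac{n!}{n^n}\prod_{i=1}^nV_{n-1}(B\cap e_i^\perp),
\end{equation}
which is an equality for the cross-polytope. Since $(n^n/n!)^{1/n}\to e$, no dilation of the slabs by a constant less than $e$ can restore \eqref{sidak} in all dimensions. We show that $e$ does restore it, for any number of slabs of any widths and for any log-concave measure.

The proof comes from the $L_p$-Brunn-Minkowski theory. For convex bodies $K,L$ with the origin in their interiors, and with support functions $h_K,h_L$, put
$$(1-\lambda)\cdot K+_0\lambda\cdot L:=\bigcap_{u\in S^{n-1}}\{x\in\R^n: x\cdot u\le h_K(u)^{1-\lambda}h_L(u)^\lambda\}.$$
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured a Brunn-Minkowski inequality for this combination of origin-symmetric bodies, and for the $L_p$ combinations with $0<p<1$. For $p>1-cn^{-3/2}$ the local form was obtained by Kolesnikov and Milman \cite{KM}, and the global form by Chen, Huang, Li and Liu \cite{CHLL}. The case $p=0$ was proved in the preprint \cite{OA}. It was then extended to non-symmetric bodies in the preprint \cite{LSX}, in the following form.

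\begin{theorem}[\cite{LSX} Liu, Sun, Xiong]\label{logbm}
If $K,L\subset\R^n$ are convex bodies with centroids at the origin, and $\lambda\in(0,1)$, then
$$V\big((1-\lambda)\cdot K+_0\lambda\cdot L\big)\ge V(K)^{1-\lambda}V(L)^\lambda.$$
\end{theorem}

For $n=1$ this is a trivial equality.

To state our results, let $f$ be a log-concave probability density on $\R$. We write $H(f)=-\int f\log f$ and
$$d(f):=\|f\|_\infty\,e^{H(f)}.$$
It is known that $1\le d(f)\le e$; see \cite{BM} or Lemma \ref{tail}. The value is $1$ for uniform densities, $\sqrt e$ for Gaussian densities, and $e$ for one-sided and two-sided exponential densities. The concentration function of a random vector $X$ in $\R^m$ is
$$Q(X;t_1,\dots,t_m):=\sup_{z\in\R^m}\PP(|X_i-z_i|\le t_i\ \text{for all}\ i).$$
A random vector is called log-concave if its law is log-concave. The law may be supported on a proper affine subspace.

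\begin{theorem}[\v{S}id\'ak inequality for log-concave vectors]\label{main1}
Let $X$ be a log-concave random vector in $\R^m$ whose coordinates have densities $f_1,\dots,f_m$. Then for all $t_1,\dots,t_m>0$,
\begin{equation}\label{conc}
Q\big(X;d(f_1)t_1,\dots,d(f_m)t_m\big)\ge\prod_{i=1}^mQ(X_i;t_i).
\end{equation}
If $X$ and $-X$ have the same law, then
\begin{equation}\label{even}
\PP\big(|X_i|\le d(f_i)t_i\ \text{for all}\ i\big)\ge\prod_{i=1}^m\PP(|X_i|\le t_i).
\end{equation}
In particular, both inequalities hold with every $d(f_i)$ replaced by $e$.
\end{theorem}

Thus the dilation of each interval is determined by the corresponding marginal alone. It involves neither the dimension nor the dependence between the coordinates, and nothing is lost on the right-hand side. The next theorem shows that $d(f)$ is the correct factor for every $f$.

\begin{theorem}[Optimality]\label{main2}
Let $f$ be a log-concave probability density on $\R$. For large $m$ there are convex bodies $B_m\subset\R^m$, origin-symmetric when $f$ is even, with the following properties. All coordinates of a uniform random point $X^{(m)}$ of $B_m$ have the same density $g_m$, and
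$$\|g_m-f\|_{L^1}\to0,\qquad d(g_m)\to d(f).$$
If $0<d<d(f)$ and $m$ is large enough, then for all sufficiently small $t>0$,
$$Q(X^{(m)};dt,\dots,dt)<Q(X^{(m)}_1;t)^m.$$
\end{theorem}

For volumes we obtain a form of \eqref{meyer} for slabs of arbitrary width, direction and number.

\begin{corollary}\label{main3}
Let $B\subset\R^n$ be an origin-symmetric convex body, and let $K_i=\{x:|x\cdot u_i|\le t_i\}$, where $u_i\in S^{n-1}$ and $t_i>0$ for $i=1,\dots,m$. Then
\begin{equation}\label{vol}
V(B)^{m-1}\,V(B\cap eK_1\cap\dots\cap eK_m)\ge\prod_{i=1}^mV(B\cap K_i).
\end{equation}
No constant smaller than $e$ works in all dimensions.
\end{corollary}

The method also applies to some sets other than slabs. Denote by $\mathcal C$ the class of closed, origin-symmetric convex subsets of $\R^n$ with nonempty interior, and by $\|\cdot\|_K$ the gauge of $K\in\mathcal C$. For a log-concave probability measure $\mu$ on $\R^n$ and $K_1,\dots,K_m\in\mathcal C$, put
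$$Q_\mu(K_1,\dots,K_m):=\sup_{z_1,\dots,z_m\in\R^n}\mu\Big(\bigcap_{i=1}^m(z_i+K_i)\Big).$$
This number is positive. If $A=\bigcap_i(z_i+K_i)$, then $\frac12(A-A)\subset\bigcap_iK_i$. Hence, by log-concavity,
\begin{equation}\label{anderson}
Q_\mu(K_1,\dots,K_m)=\mu(K_1\cap\dots\cap K_m)\quad\text{when $\mu$ is even.}
\end{equation}

\begin{theorem}\label{main4}
Let $\mu$ be a log-concave probability measure on $\R^n$ and let $K_1,\dots,K_m\in\mathcal C$.

{\rm(i)} If $\theta_i>\delta_i:=\int\log_+\|x\|_{K_i}\,d\mu(x)$ for every $i$, then
$$Q_\mu(e^{\theta_1}K_1,\dots,e^{\theta_m}K_m)\ge\exp\Big(-\sum_{i=1}^m\frac{\delta_i}{\theta_i-\delta_i}\Big).$$

{\rm(ii)} If each $K_i$ either is a slab or satisfies $Q_\mu(K_i)>\frac9{10}$, then
\begin{equation}\label{sets}
Q_\mu(eK_1,\dots,eK_m)\ge\prod_{i=1}^mQ_\mu(K_i).
\end{equation}
\end{theorem}

\begin{remark}
We have not been able to decide whether \eqref{sets} holds, with the constant $e$, for all $K_i\in\mathcal C$. Our argument does not cover general convex sets of small measure.
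\end{remark}

Theorem \ref{main1} is proved in Section 2. Section 3 contains the extremal examples and the proof of Corollary \ref{main3}. General convex sets are treated in Section 4.

\section{Proof of Theorem \ref{main1}}

The argument has four steps.
\begin{itemize}
\item 1. Theorem \ref{logbm} implies that $\log Q_\mu(e^{x_1}K_1,\dots,e^{x_m}K_m)$ is concave in $x\in\R^m$ (Lemma \ref{concave}).

\item 2. A supporting plane of this function bounds the measure of every intersection of dilates by a product of powers $s_i^{c_i}$ of the dilation factors. For a slab, $0\le c_i\le1$ (Lemma \ref{tangent}). The product form of the bound is the reason for working at $p=0$.

\item 3. We apply the bound to independent random dilates. By Jensen's inequality the problem then separates into one problem for each set (Lemma \ref{split}).

\item 4. For a slab, that problem is solved with the level sets of the marginal density (Lemmas \ref{tail} and \ref{slab}).
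\end{itemize}

In this section $\mu$ is a log-concave probability measure on $\R^n$, the sets $K_1,\dots,K_m$ belong to $\mathcal C$, and
$$F(x):=\log Q_\mu(e^{x_1}K_1,\dots,e^{x_m}K_m),\qquad x\in\R^m.$$
The first lemma is modelled on Saroglou's derivation of the (B)-property from the log-Brunn-Minkowski inequality \cite{Sa}.

\begin{lemma}\label{concave}
The function $F$ is concave.
\end{lemma}

\begin{proof}
There is nothing to prove for a point mass. Assume first that $\mu$ is uniform on a compact convex set $B$ of positive dimension. Volumes are taken in the dimension of $B$. Let $x,x'\in\R^m$ and $\lambda\in(0,1)$, and put $\bar x=(1-\lambda)x+\lambda x'$. Take any translations for which
$$A=B\cap\bigcap_i(z_i+e^{x_i}K_i),\qquad A'=B\cap\bigcap_i(z_i'+e^{x_i'}K_i)$$
have positive volume. Let $a,a'$ be their centroids. In the linear space parallel to the affine hull of $B$, form
$$D=(1-\lambda)\cdot(A-a)+_0\lambda\cdot(A'-a').$$
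By Theorem \ref{logbm}, $V(D)\ge V(A)^{1-\lambda}V(A')^\lambda$. Moreover,
$$h_D(u)\le h_{A-a}(u)^{1-\lambda}h_{A'-a'}(u)^\lambda\quad\text{for all }u\in\R^n,$$
because both sides are $1$-homogeneous and depend only on the projection of $u$ to that linear space.

The points $w_i=e^{-x_i}(a-z_i)$ and $w_i'=e^{-x_i'}(a'-z_i')$ lie in $K_i$, and
$$A-a\subset e^{x_i}(K_i-w_i),\qquad A'-a'\subset e^{x_i'}(K_i-w_i').$$
Put $\bar w_i=(1-\lambda)w_i+\lambda w_i'$. Whenever $h_{K_i}(u)<\infty$, the arithmetic-geometric mean inequality gives
\begin{align*}
h_D(u)&\le e^{\bar x_i}\big(h_{K_i}(u)-u\cdot w_i\big)^{1-\lambda}\big(h_{K_i}(u)-u\cdot w_i'\big)^\lambda\\
&\le e^{\bar x_i}\big(h_{K_i}(u)-u\cdot\bar w_i\big).
\end{align*}
So $D\subset e^{\bar x_i}(K_i-\bar w_i)$. The same computation with $B$ shows that $D\subset B-\bar a$, where $\bar a=(1-\lambda)a+\lambda a'$. Thus $D+\bar a$ lies in $B$ and in a translate of each $e^{\bar x_i}K_i$. It follows that
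$$e^{F(\bar x)}\ge\mu(A)^{1-\lambda}\mu(A')^\lambda.$$
Taking the supremum over the translations proves the lemma in this case.

For general $\mu$ we use the standard lifting to higher dimensions, as in \cite{AKM}. By Borell's theorem \cite{Bo}, $\mu$ has a log-concave density on the affine hull $E$ of its support. Let $g$ be its upper semicontinuous version, divided by its maximum. The set
$$\widetilde B_k=\{(y,y')\in E\times\R^k:|y'|\le1+k^{-1}\log g(y)\}$$
is compact and convex. The $y$-marginal $\mu_k$ of its uniform measure has density proportional to $(1+k^{-1}\log g)_+^k$. These functions are bounded by $g$ and converge to $g$, so $\mu_k\to\mu$ in total variation. The first case, applied to $\widetilde B_k$ and the sets $K_i\times\R^k$, proves the lemma for $\mu_k$. Since $Q_{\mu_k}\to Q_\mu$, it holds for $\mu$.
\end{proof}

\begin{remark}
If $\mu$ is even, then by \eqref{anderson} all translations in this proof can be taken to be zero. For even measures we therefore need Theorem \ref{logbm} only for origin-symmetric bodies, which is the theorem of \cite{OA}.
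\end{remark}

\begin{lemma}\label{tangent}
Let $\theta\in\R^m$. There are $c_1,\dots,c_m\ge0$ such that, with $J=\{i:c_i>0\}$,
\begin{equation}\label{power}
\mu\Big(\bigcap_{i\in J}(z_i+s_iK_i)\Big)\le e^{F(\theta)}\prod_{i\in J}\big(s_ie^{-\theta_i}\big)^{c_i}
\end{equation}
for all $z_i\in\R^n$ and $s_i>0$. If $K_i$ is a slab, then $c_i\le1$.
\end{lemma}

\begin{proof}
As $F$ is finite and concave, there is $c\in\R^m$ with
\begin{equation}\label{plane}
F(x)\le F(\theta)+c\cdot(x-\theta)\quad\text{for all }x\in\R^m.
\end{equation}
As $F$ is nondecreasing in each variable, $c_i\ge0$. Take $x_i=\log s_i$ for $i\in J$, and let $x_i\to\infty$ for $i\notin J$. The sets $e^{x_i}K_i$ with $i\notin J$ increase to $\R^n$, and \eqref{power} follows.

If $K_i$ is a slab, every translate of $e^{\theta_i}K_i$ is the union of two translates of $\frac12e^{\theta_i}K_i$. Together with \eqref{plane}, this gives
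$$F(\theta)-\log2\le F\big(\theta-(\log2)e_i\big)\le F(\theta)-c_i\log2.$$
Hence $c_i\le1$.
\end{proof}

Next we replace the indicator of a set by a mixture of indicators of its translated dilates. Comparisons of this kind go back to Kanter \cite{Ka} and to Vaaler's theorem on sections of the cube \cite{Va}. Here the mixture will be chosen according to the exponent $c_i$.

A \emph{profile} for $K\in\mathcal C$ is a pair of Borel functions $S:\R^n\to[0,1]$ and $s:(0,1)\to(0,\infty)$ such that, for every $\tau\in(0,1)$, the set $\{S\ge\tau\}$ is contained in a translate of $s(\tau)K$.

\begin{lemma}\label{split}
Let $\theta_i\in\R$ and $\Gamma_i\ge0$ for $i=1,\dots,m$. Suppose that for every $i$ and every $c>0$ there is a profile $(S,s)$ for $K_i$ with
\begin{equation}\label{cost}
-\int\log S\,d\mu+\log\int_0^1s(\tau)^c\,d\tau\le c\theta_i+\Gamma_i.
\end{equation}
When $K_i$ is a slab, this is assumed only for $0<c\le1$. Then
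$$Q_\mu(e^{\theta_1}K_1,\dots,e^{\theta_m}K_m)\ge\exp\Big(-\sum_{i=1}^m\Gamma_i\Big).$$
\end{lemma}

\begin{proof}
Take $c_i$ and $J$ from Lemma \ref{tangent}. For $i\in J$ choose a profile $(S_i,s_i)$ satisfying \eqref{cost} with $c=c_i$. Fubini's theorem and \eqref{power} give
\begin{align*}
\int\prod_{i\in J}S_i\,d\mu
&=\int_{(0,1)^J}\mu\Big(\bigcap_{i\in J}\{S_i\ge\tau_i\}\Big)\,d\tau\\
&\le e^{F(\theta)}\prod_{i\in J}\Big(e^{-c_i\theta_i}\int_0^1s_i(\tau)^{c_i}\,d\tau\Big).
\end{align*}
By Jensen's inequality, the left-hand side is at least $\exp\big(\sum_{i\in J}\int\log S_i\,d\mu\big)$. Taking logarithms and using \eqref{cost}, we obtain
$$F(\theta)\ge-\sum_{i\in J}\Gamma_i\ge-\sum_{i=1}^m\Gamma_i.$$
This includes the case $J=\emptyset$, where \eqref{power} reads $1\le e^{F(\theta)}$.
\end{proof}

What remains is one-dimensional. Log-concave densities are taken upper semicontinuous, so that they attain their maximum.

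\begin{lemma}\label{tail}
Let $\xi$ be a real random variable with log-concave density $f$. Put $M=\max f$ and $U=\log(M/f(\xi))\ge0$. Then $\E U=\log d(f)$, and for every $a\ge0$,
\begin{equation}\label{tails}
\PP(U>a)\le e^{-a},\qquad\E(U-a)_+\le e^{-a}\log d(f).
\end{equation}
In particular, $1\le d(f)\le e$.
\end{lemma}

\begin{proof}
The formula for $\E U$ is the definition of $d(f)$. Let $\ell(v)$ be the length of the interval $\{f\ge Me^{-v}\}$. By log-concavity, $\ell$ is concave and nondecreasing on $(0,\infty)$. For $u>0$,
$$\PP(U>u)=M\int_u^\infty e^{-v}\ell'(v)\,dv.$$
Since $\ell'$ is nonincreasing,
$$\PP(U>u+a)=Me^{-a}\int_u^\infty e^{-v}\ell'(v+a)\,dv\le e^{-a}\PP(U>u).$$
Letting $u\to0$ gives the first inequality in \eqref{tails}, and hence $\E U\le1$. Integrating over $u>0$ gives the second.
\end{proof}

\begin{lemma}\label{slab}
Let $K=\{x:|x\cdot u|\le t\}$, and suppose that $x\cdot u$ has a density $f$ under $\mu$. For every $c\in(0,1]$ there is a profile $(S,s)$ for $K$ such that
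$$-\int\log S\,d\mu\le c\log d(f),\qquad\int_0^1s(\tau)^c\,d\tau\le\frac1{Q_\mu(K)}.$$
\end{lemma}

\begin{proof}
The density $f$ is log-concave. Let $M=f(r_0)$ be its maximum. Let $I$ be a closed interval of length $2t$ whose mass is maximal, so that $P:=\int_If=Q_\mu(K)$. An interval that misses $r_0$ does not lose mass when it is moved towards $r_0$ until it meets $r_0$. We may therefore assume that $r_0\in I$. Define
$$\sigma(r)=\begin{cases}1,&r\in I,\\ \min\{1,f(r)/(cM)\},&r\notin I,\end{cases}
\qquad S(x)=\sigma(x\cdot u).$$
For $\tau\in(0,1)$,
$$\{\sigma\ge\tau\}=I\cup\{f\ge\tau cM\}.$$
This is a union of two bounded intervals containing $r_0$, so it is an interval. Write its length as $2t\,s(\tau)$. Then $(S,s)$ is a profile for $K$.

Where $f>0$ we have $-\log\sigma\le\big(\log(M/f)-\log(1/c)\big)_+$. Lemma \ref{tail} with $a=\log(1/c)$ now gives the first estimate.

For the second, note that
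$$\int_0^1s(\tau)\,d\tau=\frac1{2t}\int_\R\sigma\le1+\frac{1-P}{2tcM}.$$
Since $s^c\le1+c(s-1)$ and $P\le2tM$, we conclude that
$$\int_0^1s(\tau)^c\,d\tau\le1+\frac{1-P}{2tM}\le1+\frac{1-P}P=\frac1P.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\mu$ be the law of $X$, and let $K_i=\{x\in\R^m:|x_i|\le t_i\}$. By Lemma \ref{slab}, the hypothesis of Lemma \ref{split} holds with
$$\theta_i=\log d(f_i),\qquad\Gamma_i=-\log Q(X_i;t_i).$$
The conclusion of Lemma \ref{split} is then \eqref{conc}. If $\mu$ is even, \eqref{anderson} turns \eqref{conc} into \eqref{even}. Finally, $d(f_i)\le e$ by Lemma \ref{tail}.
\end{proof}

\section{Proof of Theorem \ref{main2} and Corollary \ref{main3}}

The extremal bodies are Orlicz balls. Put $M=\max f$, $\varphi=\log(M/f)$ and $\theta=\log d(f)=\int\varphi f$, and define
$$B_m=\Big\{x\in\R^m:\sum_{i=1}^m\varphi(x_i)\le m\theta\Big\}.$$
This set is compact, convex and invariant under permutations of the coordinates. It is origin-symmetric when $f$ is even. The convergence of its marginals is an instance of the Gibbs conditioning principle, and we follow the entropy argument of Csisz\'ar \cite{Cs}.

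\begin{lemma}\label{orlicz}
We have
\begin{equation}\label{volume}
\liminf_{m\to\infty}V(B_m)^{1/m}\ge e^{H(f)}.
\end{equation}
The coordinate density $g_m$ of the uniform measure on $B_m$ satisfies
$$\|g_m-f\|_{L^1}\to0,\qquad H(g_m)\to H(f),\qquad\max g_m\to M.$$
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be independent with density $f$. The variables $\varphi(\xi_i)$ have mean $\theta$, and they have finite variance by \eqref{tails}. By the central limit theorem, or trivially if the variance vanishes, there is $\kappa>0$ such that for large $m$,
$$\PP\Big(m\theta-\sqrt m\le\sum_{i=1}^m\varphi(\xi_i)\le m\theta\Big)\ge\kappa.$$
On this event the joint density of $(\xi_1,\dots,\xi_m)$ is at most $M^me^{-m\theta+\sqrt m}=e^{-mH(f)+\sqrt m}$. Hence $V(B_m)\ge\kappa e^{mH(f)-\sqrt m}$, which proves \eqref{volume}.

Subadditivity of entropy gives $mH(g_m)\ge\log V(B_m)$. The definition of $B_m$ gives $\int\varphi g_m\le\theta$. Therefore
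$$0\le\int g_m\log\frac{g_m}f=\int\varphi g_m-\log M-H(g_m)\le H(f)-H(g_m)\le o(1).$$
So $H(g_m)\to H(f)$, and $g_m\to f$ in $L^1$ by Pinsker's inequality.

Convergence in $L^1$ implies $\liminf\max g_m\ge M$. Suppose that $g_m(r_m)\ge(1+\eta)M$ along a subsequence, for some $\eta>0$. Choose $\epsilon>0$ with $\rho:=\sqrt{(1+\eta)(1-\epsilon)}>1$. For large $m$, the sets $E_m=\{g_m\ge(1-\epsilon)M\}$ have length bounded away from zero. By log-concavity, $g_m\ge\rho M$ on $\frac12(r_m+E_m)$. As $f\le M$, this contradicts the convergence in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The two convergence statements follow from Lemma \ref{orlicz}. For every $t>0$,
$$Q(X^{(m)};dt,\dots,dt)\le\frac{(2dt)^m}{V(B_m)},$$
while $Q(X_1^{(m)};t)/(2t)\to\max g_m$ as $t\to0$. The asserted strict inequality therefore holds for small $t$ as soon as
$$d<V(B_m)^{1/m}\max g_m.$$
By Lemma \ref{orlicz}, the lower limit of the right-hand side is at least $Me^{H(f)}=d(f)$.
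\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Let $Y$ be uniform in $B$. The vector $(Y\cdot u_1,\dots,Y\cdot u_m)$ is symmetric and log-concave, and its coordinates have densities. So \eqref{vol} follows from Theorem \ref{main1}. For optimality, apply Theorem \ref{main2} and \eqref{anderson} with $f(r)=\frac12e^{-|r|}$. In this case $d(f)=e$, and $B_m$ is a cross-polytope.
\end{proof}

\section{General convex sets}

For a general set we have no upper bound on the exponent in Lemma \ref{tangent}. We therefore need profiles for all $c>0$.

\begin{lemma}\label{gauge}
Let $K\in\mathcal C$, $z\in\R^n$ and $\theta>\delta:=\int\log_+\|x-z\|_K\,d\mu(x)$. For every $c>0$ there is a profile $(S,s)$ for $K$ with
$$-\int\log S\,d\mu+\log\int_0^1s(\tau)^c\,d\tau\le c\theta+\frac\delta{\theta-\delta}.$$
\end{lemma}

\begin{proof}
Put $k=c+(\theta-\delta)^{-1}$, and take
$$S(x)=\big(\max\{1,\|x-z\|_K\}\big)^{-k},\qquad s(\tau)=\tau^{-1/k}.$$
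Then $\{S\ge\tau\}=z+s(\tau)K$. The quantity to be estimated equals
$$k\delta+\log\frac k{k-c}=c\delta+\frac\delta{\theta-\delta}+\log\big(1+c(\theta-\delta)\big),$$
and the last term is at most $c(\theta-\delta)$.
\end{proof}

To bound $\delta$ we use a refinement of Borell's lemma.

\begin{lemma}[\cite{LS} Lov\'asz, Simonovits; \cite{G} Gu\'edon]\label{guedon}
If $\mu$ is a log-concave probability measure, $K\in\mathcal C$ and $r\ge1$, then
$$1-\mu(rK)\le\big(1-\mu(K)\big)^{\frac{r+1}2}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main4}]
Part (i) follows from Lemma \ref{split} and Lemma \ref{gauge} with $z=0$.

For (ii) we apply Lemma \ref{split} with every $\theta_i=1$. Let $K_i$ be a slab. If the corresponding marginal of $\mu$ is a point mass, then a translate of $K_i$ has full measure, and $K_i$ can be omitted from both sides of \eqref{sets}. Otherwise the marginal has a density. Lemmas \ref{tail} and \ref{slab} then give \eqref{cost} with $\Gamma_i=-\log Q_\mu(K_i)$.

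If $K_i$ is not a slab, take any $z_i$ with $q:=1-\mu(z_i+K_i)<\frac1{10}$. Let $\delta=\int\log_+\|x-z_i\|_{K_i}\,d\mu$. If $q=0$, then $\delta=0$. If $q>0$, then Lemma \ref{guedon}, applied to a translate of $\mu$, gives
$$\delta=\int_1^\infty\big(1-\mu(z_i+rK_i)\big)\frac{dr}r\le\int_1^\infty q^{\frac{r+1}2}\,dr=\frac{2q}{\log(1/q)}\le\frac q{1+q}.$$
The last step uses $\log(1/q)>\log10>2(1+q)$. In both cases $\delta<1$ and
$$\frac\delta{1-\delta}\le q\le-\log\mu(z_i+K_i).$$
By Lemma \ref{gauge}, \eqref{cost} holds with $\Gamma_i=-\log\mu(z_i+K_i)$. Applying Lemma \ref{split} and taking the supremum over the points $z_i$, we obtain \eqref{sets}.
\end{proof}

\end{document}
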